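# A uniform lower bound for the fractal dimension of the basins of convergence of a seventh-order generalized Hénon-Heiles potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Newton-Raphson basins of convergence of the two-parameter seventh-order Hénon-Heiles potential, whose fractality has so far been inferred from computations on finite grids. For every $\alpha>0$ and $\delta\ge0$ we prove that two of the basins share a boundary of Hausdorff dimension greater than one, whose uncertainty dimension on the compactified plane exceeds $1.565$. Outside finitely many curves in the parameter plane, both bounds hold inside the square used in the numerical work. The value $1.565$ comes from a generalized Boole map that governs the iteration along an asymptote of the singular curve. The same argument gives an explicit dimension bound for generic planar polynomial systems of any degree whose singular curve is unbounded. This bound tends to 2 as the degree grows.

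## 1. Introduction

The search for a third integral of galactic motion led Hénon and Heiles [1] to a cubic potential that became a standard model of Hamiltonian chaos. It is a truncated Taylor series of an axisymmetric potential, and later authors retained more terms. Verhulst [2] treated the fourth order. The fifth and seventh orders were considered in [3] and [4].

The equilibria of these models are usually located with the Newton-Raphson (NR) scheme, whose outcome depends delicately on the starting point. Zotos, Dubeibe and Riaño-Doncel [5] introduced a seventh-order potential with parameters $\alpha,\delta$ and found between 4 and 14 equilibria for $0\le\alpha,\delta\le10$. They estimated the basin entropies [6] and the uncertainty dimension [7] on grids in $[-5,5]^2$. Using the "log 2 criterion", they concluded that the boundaries are fractal when there are eight equilibria. Madhukara [8] later studied the orbits of this model numerically. Such computations do not determine what happens at arbitrarily small scales.

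For holomorphic maps of one variable, dimension bounds for basin boundaries are known [9], but they rely on conformality. Hubbard and Papadopol [10] and Roeder [11] analyzed the topology of the basins for two complex quadratic equations, using blow-ups of the points of indeterminacy. Real planar systems were explored by Peitgen, Prüfer and Schmitt [12] and by De Leo [13]. De Leo conjectured a structure made of Cantor sets of curves, and established it when one equation is linear, so that the dynamics is one-dimensional. We know of no earlier proof of fractality for the NR basins of a generalized Hénon-Heiles potential.

In this paper we prove fractality for every $\alpha>0$ and $\delta\ge0$, whatever the number of equilibria. We also bound the uncertainty dimension from below by a constant independent of the parameters. This is possible because, near infinity, the leading behavior of the scheme depends only on the terms of degrees six and seven, and their common factor $\alpha$ cancels.

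Section 2 collects the algebraic properties of the potential. Section 3 identifies two equilibria whose basins reach infinity. The dimension bounds are stated and proved in Section 4, and Section 5 discusses their scope.

## 2. The model potential

The potential of [5] is $V=V^{(0)}+\alpha V^{(1)}+\delta V^{(2)}$, where

$$
\begin{aligned}
V^{(0)}&=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3,\\
V^{(1)}&=2x^6(y+1)+(x^4y^2+x^2y^4)(2y+1)+2y^6(y+1),\\
V^{(2)}&=x^4(y-1)+x^2y^2(y-2)-y^4(y+1).
\end{aligned}\tag{1}
$$

Throughout, $\alpha>0$ and $\delta\ge0$. We write $H$ for the Hessian matrix of $V$. The NR map

$$N(z)=z-H(z)^{-1}\nabla V(z)$$

is defined off the *singular curve* $\det H=0$. It commutes with the reflection $R(x,y)=(-x,y)$.

The homogeneous parts of $V$ of degrees seven and six are $2\alpha h_7$ and $\alpha h_6$, with

$$h_7=x^6y+x^4y^3+x^2y^5+y^7,\qquad h_6=2x^6+x^4y^2+x^2y^4+2y^6.$$

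At the point $(x,1)$,

$$
\operatorname{Hess}h_7=2\begin{pmatrix}15x^4+6x^2+1&x(3x^4+6x^2+5)\\ x(3x^4+6x^2+5)&3x^4+10x^2+21\end{pmatrix}.
$$

The determinant is $-12Q(x^2)$, where

$$Q(T)=3T^5-3T^4-34T^3-106T^2-37T-7.$$

By Descartes' rule, $Q$ has exactly one positive root, and it is simple. From now on $T$ denotes this root. Since $Q(4)<0<Q(5)$, we have $4<T<5$. Put

$$m=\sqrt T>2,\qquad \mathbf e=(m,1),\qquad \kappa=m\,\frac{3T^2+6T+5}{15T^2+6T+1}\in(0,m).$$

The kernel of $\operatorname{Hess}h_7(\mathbf e)$ is spanned by $(-\kappa,1)$. We shall also need the constant

$$\rho=-\frac56\cdot\frac{m+\kappa}{m-\kappa}=-\frac56\cdot\frac{9T^2+6T+3}{6T^2-2}<-\frac54.\tag{2}$$

**Lemma 1.** *The vectors $\nabla h_7(\mathbf e)$ and $\nabla h_6(\mathbf e)$ are linearly independent, and $\ln|\rho|/\ln(6/5)$ is irrational.*

*Proof.* We have

$$
\begin{aligned}
\nabla h_7(\mathbf e)&=\big(2m(3T^2+2T+1),\ T^3+3T^2+5T+7\big),\\
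\nabla h_6(\mathbf e)&=\big(2m(6T^2+2T+1),\ 2T^2+4T+12\big).
\end{aligned}
$$

All entries are positive. The second vector has the larger first entry and the smaller second entry, so the two are not proportional.

Suppose that the ratio of logarithms is rational. Then $\xi=(9T^2+6T+3)/(6T^2-2)>1$ satisfies $\xi^i=(6/5)^k$ for some positive integers $i,k$. Extend the 5-adic valuation to $\mathbb Q(T)$. The valuation of $\xi$ is negative. That of $T$ is nonnegative, because the leading coefficient of $Q$ is prime to 5. Hence $6T^2-2\equiv0$ in the residue field, that is, $T^2\equiv2$. Now $Q(T)=0$ reduces to $2T+4\equiv0$, which gives $T^2\equiv4$, a contradiction. ∎

## 3. Equilibrium points

The *basin* of an equilibrium is the set of points whose NR orbit is defined for all times and converges to it. The basin is open if the equilibrium is nondegenerate, that is, if $\det H\ne0$ there. This applies to the origin, where $H$ is the identity.

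Two equilibria on the symmetry axis will suffice. On $x=0$ we have $V_x=V_{xy}=0$ and

$$
\begin{aligned}
p(y)&:=V_y=y-y^2+\alpha(14y^6+12y^5)-\delta(5y^4+4y^3),\\
A(y)&:=V_{xx}=(1+2y)(1+2\alpha y^4)+2\delta y^2(y-2).
\end{aligned}
$$

Wherever $Ap'\neq0$, the scheme reduces to $N(0,y)=(0,\varphi(y))$ with $\varphi(y)=y-p(y)/p'(y)$.

**Lemma 2.** *There is a nondegenerate equilibrium $L_-=(0,y_-)$, with $y_-<-6/7$, whose basin $\mathcal B_-$ contains every point $(0,y)$ with $y\le y_-$.*

*Proof.* Write $f(t)=p(-t)=f_1-f_2-f_3$, where

$$f_1=2\alpha t^5(7t-6),\qquad f_2=\delta t^3(5t-4),\qquad f_3=t^2+t.$$

On $t>6/7$ the ratio $(f_2+f_3)/f_1$ has negative derivative and decreases from $\infty$ to $0$. So $f$ has one zero $t_*$ there, it is simple, and $f>0$ beyond it. Moreover,

$$t^2f_1''=\Big(30+\frac{60}{7t-6}\Big)f_1,\qquad t^2f_2''=\Big(12+\frac{24}{5t-4}\Big)f_2,\qquad t^2f_3''<2f_3.$$

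For $t>6/7$ the first of these three factors is strictly the largest. Hence $f''>0$ on $[t_*,\infty)$, and the one-dimensional iteration converges monotonically to $t_*$ there. Finally, $A(y)<0$ for $y<-1/2$. Take $y_-=-t_*$. ∎

Let $L_+=(0,y_+)$, where $y_+\ge0$ is the largest real zero of $p$, and let $\mathcal B_+$ be its basin.

**Lemma 3.** *There is an interval $Y\subset(0,\infty)$ of positive length such that $\{0\}\times(6/5)^kY\subset\mathcal B_+$ for all large integers $k$.*

*Proof.* We first show that $\mathcal B_+$ contains intervals of the positive axis arbitrarily far out.

Suppose $y_+>0$. By Descartes' rule, $p''$ has a single positive zero and is negative before it. Since $p(0)=p(y_+)=0$ and $p'(y_+)\ge0$, that zero lies below $y_+$. Thus $\varphi$ is increasing on $(y_+,\infty)$, and its orbits there decrease to $y_+$. A compact subinterval contains only finitely many points whose orbits meet a zero of $A$. All its other points give points of $\mathcal B_+$.

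Suppose $y_+=0$, so that $p>0$ on $(0,\infty)$. Choose a small $y_0>0$ with $(0,y_0)\in\mathcal B_+$ that is not on the forward $\varphi$-orbit of a zero of $A$. Given $y_k>0$, the function $p(y)-p'(y)(y-y_k)$ is positive at $y_k$ and tends to $-\infty$. It therefore has a zero $y_{k+1}>y_k$, at which $p'>0$ and $\varphi(y_{k+1})=y_k$. A finite limit of $(y_k)$ would be a zero of $p$, so $y_k\to\infty$. All the points $(0,y_k)$ lie in the open set $\mathcal B_+$.

Now take such an interval $Y_0$, sufficiently far out. The rational map $\varphi(y)=\frac56y+O(1)$ has a repelling fixed point at infinity. By Koenigs' linearization theorem, its local inverse there satisfies $(5/6)^k\varphi^{-k}\to\Psi$, where $\Psi$ is continuous, positive and strictly increasing for large $y$. Any nondegenerate compact interval $Y$ in the interior of $\Psi(Y_0)$ has the required property. ∎

## 4. The Newton-Raphson basins of convergence

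We consider the common boundary

$$\Sigma=\overline{\mathcal B_-}\cap\overline{\mathcal B_+}\subset\mathbb R^2.$$

A starting point is $\varepsilon$-uncertain if its $\varepsilon$-disc meets two different basins. The uncertainty dimension $D_0$ is defined by the scaling $\varepsilon^{2-D_0}$ of the area of such points [7]. Every point at distance less than $\varepsilon$ from $\Sigma$ is uncertain. Hence $D_0$, whether defined by a lower or an upper limit, is at least the lower box-counting dimension $\underline{\dim}_B\Sigma$. For unbounded sets we use the round metric of the projective plane $\mathbb{RP}^2$, which is equivalent to the Euclidean metric on bounded sets.

For an integer $d\ge2$ put

$$q=1-\frac1d,\qquad a=\sqrt q,\qquad \beta=\ln\frac1q,\qquad \chi=\ln\Big(1+2\sqrt{a(1-a)}\Big).$$

In Section 4.1 we define a constant $D_d$, depending only on $d$, and show that

$$D_d\ \ge\ 2-\frac{3\beta}{2(\chi+\beta)}.\tag{3}$$

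For $d=6$ we have $\chi>\ln1.564>0.447$ and $\beta<0.1824$, so $D_6>1.565$. For large $d$, the right side of (3) is $2-O(d^{-1/2})$.

**Theorem 1.** *Let $\alpha>0$ and $\delta\ge0$.*

*(a) We have $\dim_H\Sigma>1$ and $\underline{\dim}_B\Sigma\ge D_6>1.565$.*

*(b) There is a finite union $E$ of semialgebraic curves and points such that, for $(\alpha,\delta)\notin E$, both basins are open and the bounds in (a) hold for $\Sigma\cap\big([-5,5]\times[-3,3]\big)$.*

Part of the proof applies to any real polynomial map $F=F_d+\dots+F_0$ of the plane, where $F_k$ is homogeneous of degree $k$. The hypothesis is:

**(H)** The form $\det DF_d$ has a simple real zero direction $\mathbf e$, and $F_d(\mathbf e)$, $F_{d-1}(\mathbf e)$ are linearly independent.

This holds for a generic $F$ whose singular curve $\det DF=0$ is unbounded. By Section 2, it holds for $F=\nabla V$ with $d=6$.

**Theorem 2.** *If $F$ has degree $d\ge2$ and satisfies (H), then the set of starting points whose NR orbit lands on the singular curve has lower box-counting dimension at least $D_d$ in $\mathbb{RP}^2$.*

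Sections 4.1–4.3 treat a general $F$. Sections 4.4 and 4.5 return to the potential (1).

### 4.1. A generalized Boole map

Consider the map

$$B(w)=aw-\frac{1-a}{w}$$

on the circle $\mathbb R\cup\{\infty\}$. Its derivative in the metric $|dw|/(1+w^2)$ is

$$\|B'(w)\|=\frac{aw^2+1-a}{a^2w^2+(1-a)^2}\in\Big[\frac1a,\frac1{1-a}\Big].$$

So $B$ is an analytic expanding circle map of degree two. It preserves the upper half-plane and fixes $i$, and therefore preserves the Cauchy measure $d\mu=dw/\pi(1+w^2)$. The identity $\int\ln(c_1^2w^2+c_2^2)\,d\mu=2\ln(c_1+c_2)$, for $c_1,c_2>0$, gives $\int\ln\|B'\|\,d\mu=\chi$. This Lyapunov exponent was computed by Umeno and Okubo [14].

We use two standard facts about smooth expanding circle maps [15]. The inverse branches of all iterates have uniformly bounded distortion. Also, the pressure

$$P(\sigma)=\lim_{k\to\infty}\frac1k\ln\int\|(B^k)'\|^{1-\sigma}d\mu$$

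exists and is continuous and strictly decreasing, with $P(0)=\ln2$ and $P(1)=0$. We define $D_d=1+\sigma_d$, where $\sigma_d\in(0,1)$ is the solution of

$$P(\sigma)=\big(\sigma+\tfrac12\big)\beta.\tag{4}$$

Jensen's inequality gives $P(\sigma)\ge(1-\sigma)\chi$, and (3) follows.

Let $g_+$ and $g_-$ be the increasing inverse branches of $B$, which map $\mathbb R$ onto $(0,\infty)$ and $(-\infty,0)$. The composition $g_+g_-g_+$ maps $\mathbb R$ onto an interval with endpoints $g_+(g_-(0))>0$ and $g_+(0)=\sqrt{(1-a)/a}<1$. Fix an interval $I=[\eta,1]$, with $\eta>0$, that contains both endpoints in its interior.

For a word $\omega\in\{+,-\}^{k-3}$ define, on $[-1,1]$,

$$G_\omega=g_+g_-g_+\,g_{\omega_1}\cdots g_{\omega_{k-3}}.$$

These are inverse branches of $B^k$. Their images are disjoint compact intervals in the interior of $I$, and the first $k$ iterates of each image stay finite. The point $0$ is reached only at the last step. We always take $k\ge4$ so large that $|G_\omega'|\le2a^k\le1/4$. Bounded distortion gives

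$$\sum_\omega\min|G_\omega'|^\sigma=\exp\big(kP(\sigma)+o(k)\big).\tag{5}$$

### 4.2. The iteration along an asymptote

Put $J=\det DF$. By Euler's identity, the NR map of $F$ is

$$N(z)=qz+\frac{M(z)}{J(z)},\qquad M=-\frac1d\operatorname{adj}(DF)\,\big(F_{d-1}+2F_{d-2}+\cdots+dF_0\big).$$

Both $J$ and $M$ have degree at most $2d-2$.

Choose linear coordinates $(s,u)$ in which $\mathbf e=(1,0)$. By (H), $J$ has no term $s^{2d-2}$, and the coefficient $c_0$ of $us^{2d-3}$ is nonzero. Translate $u$ so as to remove the term $s^{2d-3}$. Then

$$
\frac{J}{c_0s^{2d-3}}=u+\sum_{j\ge1,\ i\le j+1}J_{ij}\frac{u^i}{s^j},\qquad
\frac{M}{c_0s^{2d-3}}=s\,\mathbf v+\sum_{j\ge0,\ i\le j+1}M_{ij}\frac{u^i}{s^j},\tag{6}
$$

where the sums are finite and $\mathbf v=-\operatorname{adj}(DF_d(\mathbf e))F_{d-1}(\mathbf e)/(dc_0)$.

Since $DF_d(\mathbf e)\mathbf e=dF_d(\mathbf e)\ne0$, the matrix $DF_d(\mathbf e)$ has rank one, and its image is spanned by $F_d(\mathbf e)$. That image is the kernel of its adjugate. By (H), $\mathbf v$ is therefore a nonzero vector in $\ker DF_d(\mathbf e)$. In particular it is not parallel to $\mathbf e$, so its $u$-component $c$ is nonzero.

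We now make a weighted blow-up at infinity, in the spirit of [10]. Set

$$\ell=\ln|s|,\qquad r=|s|^{-1/2},\qquad w=\frac{ru}{\nu},\qquad \nu=\sqrt{\frac{|c|}{a(1-a)}}.$$

For bounded $w$, the two expressions in (6) become

$$\frac{\nu w+O(r)}{r}\qquad\text{and}\qquad\frac{\operatorname{sgn}(s)\,\mathbf v+O(r)}{r^2},\tag{7}$$

with remainders polynomial in $(r,w)$. Let $cs<0$, and let $w$ range over a compact subset of $\mathbb R\setminus\{0\}$. The image point has coordinates

$$s'=qs\,(1+O(r)),\qquad u'=\frac1r\Big(q\nu w-\frac{|c|}{\nu w}+O(r)\Big).$$

Consequently

$$\ell'=\ell-\beta+O(r),\qquad w'=B(w)+O(r).\tag{8}$$

The remainders are analytic in $(r,w)$, and $\partial_\ell=-\frac r2\partial_r$. Thus (8) holds in the $C^1$ sense in the variables $(\ell,w)$.

Put $K=2/\eta$. A *standard arc* is a $C^1$ graph $\ell=\psi(w)$, $-1\le w\le1$, with $|\psi'|\le K$, on which $s$ has constant sign. Its *height* is the value of $s$ at $w=0$. An arc is *far* if its height is sufficiently large in absolute value. The values of $r$ on a standard arc are comparable, and all estimates below are uniform over standard arcs.

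**Lemma 4 (descent).** *Fix $k$. Every far standard arc with $cs<0$ contains, for each word $\omega$ of length $k-3$, a subarc that $N^k$ maps onto a standard arc with $cs<0$. These subarcs lie over $I$, and their mutual distances in $w$ are bounded below by a positive constant. At each of their points, $N^k$ is a local diffeomorphism and changes $\ell$ by $-k\beta+O(r)$. Along the subarc for $\omega$,*

$$2\le\Big|\frac{dw'}{dw}\Big|\le\frac{2}{\min|G_\omega'|}.$$

*Proof.* By (8), for $w$ in a neighborhood of $G_\omega([-1,1])$, the map $N^k$ is $O(r)$-close in $C^1$ to $(\ell,w)\mapsto(\ell-k\beta,B^k(w))$. This model map is a local diffeomorphism and sends $G_\omega([-1,1])$ onto $[-1,1]$ with derivative at least 4. So the condition $|w'|\le1$ selects a subarc over an interval that is $O(r)$-close to $G_\omega([-1,1])$. Its image has slope at most $(K+O(r))/(4-O(r))\le K$. The other claims follow from the same $C^1$ estimate. ∎

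### 4.3. Counting boxes

Write $[\mathbf e]\in\mathbb{RP}^2$ for the point at infinity in the direction $\mathbf e$.

**Proposition 5.** *Let $X\subset\mathbb R^2$ meet every far standard arc with $cs<0$. Suppose that $z\in X$ whenever $N$ is a local diffeomorphism at $z$ and $N(z)\in X$. Then $\underline{\dim}_B(X\cap U)\ge D_d$ for every neighborhood $U$ of $[\mathbf e]$.*

*Proof.* Fix $0<\sigma<\sigma_d$. The numbers $\min|G_\omega'|$ fall into $O(k)$ dyadic classes. By (4) and (5), for a sufficiently large $k$ there are a number $\lambda\in(0,1)$ and a set $\Omega$ of words such that

$$\min|G_\omega'|\ge2\lambda\quad(\omega\in\Omega),\qquad |\Omega|\,\lambda^\sigma q^{k(\sigma+1/2)}\ge1.\tag{9}$$

Fix this $k$. On the side $cs<0$, the functions $\theta=u/|s|$ and $t=1/|s|$ are coordinates of an affine chart of $\mathbb{RP}^2$ centered at $[\mathbf e]$.

Let $\theta_n=\theta_0q^{kn/2}$, with $\theta_0$ small, and take $\theta\in[\theta_n,2\theta_n]$. Over $w\in I$, the line on which $\theta$ has this value is the graph

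$$\ell=2\ln(\nu w/\theta),\qquad\text{equivalently}\qquad t=\frac{\theta^2}{\nu^2w^2}.$$

Its slope $d\ell/dw$ is at most $K$, so it extends to a standard arc.

Apply Lemma 4 to this arc $n$ times in succession, using words from $\Omega$. As long as the accumulated error in $\ell$ is at most 1, the value of $r$ after $i$ descents is $O(\theta_0q^{k(n-i)/2})$. The sum of these quantities over $i\le n$ is $O(\theta_0)$. By induction, if $\theta_0$ is small enough, the error never exceeds 1 and all the arcs are far. The choice of $\theta_0$ does not depend on $n$.

We obtain $|\Omega|^n$ subarcs of the original line, each containing a point of $X$. Consider two of these points whose words first differ at step $i+1$. After $i$ descents their $w$-coordinates differ by at least a fixed constant. Each earlier descent expanded $w$ by at most $1/\lambda$. Their original $w$-coordinates therefore differ by at least a constant times $\lambda^n$.

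On the line, $|dt/dw|$ is at least a constant times $q^{kn}$. The $t$-coordinates of the points are thus separated by

$$\varepsilon_n=C^{-1}(q^k\lambda)^n,$$

with $C$ independent of $n$ and $\theta$.

Repeat the construction for values of $\theta$ spaced $\varepsilon_n$ apart. By (9), the number of $\varepsilon_n$-separated points of $X$ so obtained is at least

$$\frac{\theta_n|\Omega|^n}{\varepsilon_n}\ \ge\ \frac{\theta_0\,(q^k\lambda)^{-\sigma n}}{\varepsilon_n}\ =\ \theta_0C^{-\sigma}\varepsilon_n^{-1-\sigma}.$$

For large $n$ they all lie in $U$. Since $(\varepsilon_n)$ is a geometric sequence, $\underline{\dim}_B(X\cap U)\ge1+\sigma$. Let $\sigma\uparrow\sigma_d$. ∎

*Proof of Theorem 2.* By (7), $J$ has opposite signs at the two ends of every far standard arc. The set in the theorem therefore meets every such arc. It also contains the preimages of its points, so Proposition 5 applies. ∎

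### 4.4. The common boundary

We return to $F=\nabla V$, with $q=5/6$. Take $s=y$ and $u=x-my-u_0$, where $u_0$ is the translation made in Section 4.2. In the coordinates $(x,y)$ we have $\mathbf v=b\,(-\kappa,1)$ for some $b\ne0$. Put $\gamma=q(1+m/\kappa)$.

A descent moves an arc inward. The next lemma provides a step that moves it outward, by sending it to the mirror asymptote.

**Lemma 6 (jump).** *Every far standard arc, with height $s_0$ of either sign, contains:*

*(i) a point that $N$ maps to $\big(0,\gamma s_0(1+O(r))\big)$;*

*(ii) a closed subarc that $RN$ maps onto a standard arc of height $\rho s_0(1+O(r))$, with $|dw'/dw|$ comparable to $|s_0|$.*

*Here $r=|s_0|^{-1/2}$.*

*Proof.* By (6), $N/s$ is analytic in $(1/s,u)$ near each point with $1/s=0$ and $u\neq0$. Its value at $1/s=0$ is

$$\Gamma(u)=q\mathbf e+\frac{\mathbf v}{u}=(qm-\kappa\tau,\ q+\tau),\qquad \tau=\frac bu.$$

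On a standard arc, $u=\nu w\exp(\psi(w)/2)$. A bounded range of $u$ thus corresponds to $w=O(r)$. There $du/dw$ is comparable to $1/r$, and $s/s_0=1+O(r)$ in $C^1$ as a function of $u$. Along the arc we therefore have

$$N/s_0=\Gamma(u)+O(r)$$

in $C^1$, on compact sets of nonzero $u$.

The line $\Gamma$ crosses $x=0$ transversally at $\tau=qm/\kappa$, where its ordinate is $\gamma$. This proves (i).

It crosses $x=-my$ transversally at $\tau=-2qm/(m-\kappa)$, where its ordinate is $\rho$. Let $u_1$ be the corresponding value of $u$. Near $u_1$, the image under $RN$ satisfies

$$s'=s_0\big(q+b/u+O(r)\big),\qquad rw'=f(u)+O(r)$$

in $C^1$, where $f$ has a simple zero at $u_1$ and depends on the arc only through the sign of $s_0$. Hence $w'$ runs through $[-1,1]$ on an interval within $O(r)$ of $u_1$. On that interval $|dw'/du|$ is comparable to $1/r$, while $d\ell'/du=O(1)$. The image is a graph of slope $O(r)$, and (ii) follows. ∎

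**Lemma 7.** *Every far standard arc meets $\mathcal B_-$, $\mathcal B_+$ and $\Sigma$.*

*Proof.* Since $|\rho|>5/4$, Lemma 6(ii) can be applied indefinitely, and the heights grow geometrically. The relative errors are summable, so the $i$-th height is $\rho^i(s_\infty+o(1))$ with $s_\infty\ne0$. By Lemma 6(i), the $i$-th arc contains a point that is mapped to $(0,y_i)$, where

$$y_i=\gamma\rho^i(s_\infty+o(1)).$$

For one parity of $i$ we have $y_i\to-\infty$. These points eventually lie in $\mathcal B_-$, by Lemma 2.

For the other parity, $y_i\to+\infty$. By Lemma 1, the numbers $\ln y_i$ modulo $\ln(6/5)$ form an orbit of an irrational rotation, up to errors that tend to zero. Hence infinitely many $y_i$ lie in the intervals $(6/5)^kY$ of Lemma 3, and give points of $\mathcal B_+$.

Both basins are invariant under $R$ and contain the preimages of their points. So the original arc meets both basins. The same is true of each of the nested closed subarcs selected by the jumps. These subarcs shrink to a point, which therefore belongs to $\Sigma$. ∎

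*Proof of Theorem 1(a).* If $N$ is open at $z$ and $N(z)\in\Sigma$, then $z\in\Sigma$. Lemma 7 and Proposition 5 therefore give

$$\underline{\dim}_B(\Sigma\cap U)\ge D_6\tag{10}$$

for every neighborhood $U$ of $[\mathbf e]$.

For the Hausdorff dimension we combine descents and jumps. A descent multiplies the height of a far arc by a factor between $q^k\exp(-K-1)$ and $q^k\exp(K+1)$. Choose $k$ so that the upper bound is at most 1. Then choose an even $j$ so large that $j$ jumps followed by one descent multiply the height by at least 1. For some constant $C_0$, the factors of these two operations lie in $[1/C_0,1]$ and $[1,C_0]$, respectively. Both operations are iterates of $N$, since $R^j$ is the identity.

For large $S$, let $\mathcal A$ be the family of standard arcs with $cs<0$ and absolute height in $[S,C_0^2S]$. Use the second operation when the absolute height is at most $C_0S$, and the first otherwise. Taking two different words in the descent, we find in each arc of $\mathcal A$ two subarcs that are mapped onto arcs of $\mathcal A$. The heights are bounded, so there are constants $\Lambda$ and $\Delta>0$ such that $2\le|dw'/dw|\le\Lambda$ on both subarcs and their distance in $w$ is at least $\Delta$.

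Iteration produces a Cantor set, coded by binary sequences, in each arc of $\mathcal A$. Every subarc in the construction meets both basins by Lemma 7, so the Cantor set lies in $\Sigma$. Points whose codes first differ at position $n+1$ are at least $\Delta\Lambda^{-n}$ apart in $w$. The mass distribution principle, applied to the uniform measure on codes, shows that the Cantor set has dimension at least $\ln2/\ln\Lambda$.

The family $\mathcal A$ contains a horizontal segment at every height in an interval. Marstrand's inequality [16, Cor. 7.12] states that a planar set has Hausdorff dimension at least $1+\sigma$ if its sections by an interval of parallel lines all have dimension at least $\sigma$. For large $S$ our segments lie in $U$, so

$$\dim_H(\Sigma\cap U)\ge1+\frac{\ln2}{\ln\Lambda}>1.\tag{11}$$

This completes the proof. ∎

### 4.5. The bounded window

Let $\mathcal R=[-5,5]\times[-3,3]$ and $W=mV_x+V_y$, so that $\nabla W=H\mathbf e$. We shall pull back (10) and (11) to a neighborhood of the critical points of $W$ in $\mathcal R$.

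The entries $(V_{xx},V_{xy},V_{yy})$ of the Hessians of $V^{(0)},V^{(1)},V^{(2)}$ are

$$
\begin{aligned}
H_0=\big(&1+2y,\ \ 2x,\ \ 1-2y\big),\\
H_1=\big(&60x^4(y+1)+(12x^2y^2+2y^4)(2y+1),\\
&12x^5+x^3(24y^2+8y)+x(20y^4+8y^3),\\
&x^4(12y+2)+x^2(40y^3+12y^2)+84y^5+60y^4\big),\\
H_2=\big(&12x^2(y-1)+2y^3-4y^2,\ \ 4x^3+x(6y^2-8y),\\
&x^2(6y-4)-20y^3-12y^2\big).
\end{aligned}
$$

**Lemma 8.** *The field $\nabla W$ does not vanish on $\partial\mathcal R$ and has Brouwer degree $-1$ on $\mathcal R$.*

*Proof.* On the horizontal edges, $|x|\le5$ and $2|x|\le1+x^2$ give the following bounds.

| Part | Edge | $\operatorname{sgn}(y)\,V_{xx}$ | Upper bound for $\lvert V_{xy}\rvert$ |
|---|---|---|---|
| $V^{(0)}$ | $y=\pm3$ | at least $5$ | $10$ |
| $V^{(1)}$ | $y=3$ | $240x^4+756x^2+1134$ | $180x^4+1038x^2+918$ |
| $V^{(1)}$ | $y=-3$ | $120x^4+540x^2+810$ | $156x^4+798x^2+702$ |
| $V^{(2)}$ | $y=3$ | $24x^2+18$ | $35x^2+15$ |
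| $V^{(2)}$ | $y=-3$ | $48x^2+90$ | $59x^2+39$ |

On the vertical edges $x=\pm5$, where $|y|\le3$, the bounds are as follows.

| Part | Lower bound for $\operatorname{sgn}(x)\,V_{xy}$ | Upper bound for $\lvert V_{yy}\rvert$ |
|---|---|---|
| $V^{(0)}$ | $10$ | $7$ |
| $V^{(1)}$ | $33000+3000y^2$ | $50000+3300y^2$ |
| $V^{(2)}$ | $480$ | $658$ |

In every row the last entry is at most twice the preceding one. Recall that $m>2$ and $\alpha,\delta\ge0$. Hence $W_x=mV_{xx}+V_{xy}$ has the sign of $y$ on the horizontal edges, and $W_y=mV_{xy}+V_{yy}$ has the sign of $x$ on the vertical edges. The linear homotopy from $\nabla W$ to the field $(y,x)$ therefore has no zero on $\partial\mathcal R$. ∎

Let $E$ be the set of parameters for which at least one of the following happens:

1. $H$ is the zero matrix at some point.
2. $W$ and $\nabla W$ vanish at a common point.
3. $L_+$ is degenerate.

**Lemma 9.** *The set $E$ is semialgebraic and has dimension at most one.*

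*Proof.* It is semialgebraic by the Tarski-Seidenberg theorem. We bound the dimension in each case.

*Case 1.* The vector $H_0$ never vanishes, and $H_2$ is a multiple of $H_0$ at only finitely many points. Indeed, for $x\ne0$ the factor must be $2x^2+3y^2-4y$, and the other two entries give

$$x^2(8y-14)=4y^3-y^2-4y,\qquad x^2(10y-6)=14y^3+23y^2-4y.$$

Eliminating $x^2$ leaves a nonzero quartic in $y$, and each $y$ determines at most one $x^2$. For $x=0$ we obtain the nonzero quartic $(1-2y)(2y^3-4y^2)+(1+2y)(20y^3+12y^2)$.

At each of these finitely many points, the equation $H_0+\alpha H_1+\delta H_2=0$ confines $(\alpha,\delta)$ to a line. At any other point it has at most one solution $(\alpha,\delta)$, and it has none unless $\det(H_0,H_1,H_2)=0$. This determinant equals $760$ at $(1,0)$, so its zero set has dimension at most one.

*Case 2.* Write $W=W_0+\alpha W_1+\delta W_2$. The conic

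$$W_0=mx(1+2y)+y+x^2-y^2=0$$

has determinant $(3m^2-1)/4\ne0$, so it is nonsingular and irreducible. Since $W_0(0,1)=0$ and $W_1(0,1)=26$, the polynomials $W_0$ and $W_1$ have finitely many common zeros.

Suppose that Case 2 occurs on an open set of parameters. On a smaller open set we can select a smooth semialgebraic solution $z(\alpha,\delta)$ of $W=0$, $\nabla W=0$. Differentiating $W=0$ with respect to the parameters gives $W_1=W_2=0$ at $z$, and hence $W_0=0$. Thus $z$ is locally constant. This forces $\nabla W_0(z)=0$, which is impossible on a nonsingular conic.

*Case 3.* Here some $y>0$ satisfies $p=A=0$ or $p=p'=0$. Each pair is a linear system in $(\alpha,\delta)$. The two determinants are polynomials in $y$ with leading terms $48y^9$ and $140y^9$. So each $y$ gives one parameter pair, apart from finitely many values that give at most a line. ∎

*Proof of Theorem 1(b).* Let $(\alpha,\delta)\notin E$. Both equilibria are nondegenerate, so both basins are open.

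At a zero of $\nabla W$, the symmetric matrix $H$ has rank one and kernel $\mathbb R\mathbf e$. Its adjugate is a nonzero multiple of $\mathbf e\mathbf e^{\mathsf T}$. Hence $\operatorname{adj}(H)\nabla V$ is a nonzero multiple of $W\mathbf e\ne0$.

Choose a compact neighborhood $\mathcal K\subset\mathcal R$ of the zeros of $\nabla W$ in $\mathcal R$, on which $\operatorname{adj}(H)\nabla V\ne0$. In homogeneous coordinates,

$$N(z)=\big[\,Jz-\operatorname{adj}(H)\nabla V\ :\ J\,\big].$$

Thus $N$ extends to an analytic map from a neighborhood of $\mathcal K$ into $\mathbb{RP}^2$, and is Lipschitz on $\mathcal K$.

For a finite point $\zeta=(\zeta_1,\zeta_2)$ near $[\mathbf e]$, define

$$\Phi_\zeta(z)=\frac{\nabla V(z)+H(z)(\zeta-z)}{\zeta_2}.$$

As $\zeta\to[\mathbf e]$, this field converges to $\nabla W$ uniformly on $\mathcal R$. For $\zeta$ in a small neighborhood $U$ of $[\mathbf e]$, it therefore has degree $-1$ by Lemma 8, and all its zeros in $\mathcal R$ lie in $\mathcal K$. At such a zero, $J\,(z-\zeta)=\operatorname{adj}(H)\nabla V\neq0$. So $J\ne0$ and $N(z)=\zeta$.

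Only finitely many points $\zeta$ have infinitely many preimages. Indeed, such a point is the image of an irreducible component of the curve $\det DN=0$, and $\det DN\not\equiv0$ by Lemma 4.

For any other $\zeta\in U$, the field $\Phi_\zeta$ has an isolated zero $z\in\mathcal K$ of nonzero local degree. Such a zero persists under small changes of $\zeta$, so $N$ is open at $z$. If $\zeta\in\Sigma$, it follows that $z\in\Sigma$.

Hence $N(\Sigma\cap\mathcal K)$ contains all but finitely many points of $\Sigma\cap U$. A Lipschitz map increases neither the Hausdorff dimension nor the lower box-counting dimension. The bounds (10) and (11) therefore pass to $\Sigma\cap\mathcal K$. ∎

## 5. Discussion

The fractality observed in [5] holds for every $\alpha>0$ and $\delta\ge0$, including the region with only four equilibria. Outside finitely many parameter curves, the area of $\varepsilon$-uncertain starting points in $[-5,5]^2$ is at least $\varepsilon^{0.435}$ for all sufficiently small $\varepsilon$. For these parameters, a fitted uncertainty dimension below $1.565$ underestimates the limiting value. The proof also explains one way in which the scheme diverges: the points constructed in Lemma 7 alternate between two asymptotes, and their distance from the origin grows like $|\rho|^n$.

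These results are lower bounds. We do not determine the exact dimensions or their dependence on $(\alpha,\delta)$, and our bound on the Hausdorff dimension is not explicit. For parameters in $E$ we obtain part (a) of Theorem 1 only. The edge $\alpha=0$, where the potential is no longer of seventh order, is not covered, because the singular curve is then bounded and (H) fails.

Proposition 5 uses only the degree and hypothesis (H). For any other polynomial system satisfying (H), the common boundary of two basins has box-counting dimension at least $D_d$ as soon as it meets every far standard arc.
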